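\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ed}{\mathcal E}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Consensus at every confidence radius for continuous\\ opinion dynamics on sparse random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded-confidence gossip dynamics is studied on the Erd\H os--R\'enyi graph with $n$ agents and fixed mean degree $\lambda$. The mean-field equation predicts that a small confidence radius leaves the population split into several macroscopic opinion clusters. It is proved that, for large $\lambda$, this prediction fails in the long run. For every confidence radius, and every initial density bounded away from zero on a bounded convex opinion set, all but a fraction $O(\log\lambda/\lambda)$ of the agents converge to one and the same opinion, with probability tending to one as $n$ grows. The result holds for a class of smooth confidence functions which approximate the Deffuant--Weisbuch threshold arbitrarily well, and for an open dense set of continuous ones. The clusters are drawn together by rare long paths, whose lifetime as conductors of opinion outweighs their rarity.
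\end{abstract}

\section{Introduction}

This paper is concerned with the final state of bounded-confidence gossip models \cite{Deffuant}. In these models, agents hold opinions in a convex subset of $\mathbb R^d$ and meet in pairs. Two agents who meet may move their opinions towards each other, but they never do so if the opinions are at distance $R$ or more. The number $R$ is the confidence radius.

The basic question is whether this form of homophily is enough to keep a large society divided. When everybody can meet everybody, Como and Fagnani \cite{CF} proved, for Lipschitz interaction kernels, that the empirical opinion distribution follows a measure-valued ordinary differential equation (ODE) on bounded time intervals. They also proved that the solution converges to clusters at mutual distance at least $R$. For uniform scalar opinions, simulations show about $1/(2R)$ major clusters \cite{Deffuant,BKR}. This is the standard mathematical account of how local agreement produces global fragmentation, and mean-field equations are also used to predict the clusters which form on networks \cite{Dubovskaya}.

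We shall prove that the account is wrong, in the long run, on the simplest network in which each agent has many acquaintances, but a number which does not grow with the population. On the Erd\H os--R\'enyi graph with large fixed mean degree, almost all the agents end up with exactly the same opinion, however small $R$ is. This is so even if nearly all of them start in two distant camps, which the mean-field dynamics provably keeps apart forever. As in \cite{CF}, the sharp threshold is replaced by a continuous one. The precise assumptions and statements are in Section~\ref{s:main}.

The mechanism is the following. The graph contains paths of $\ell$ agents of degree two, at a density exponentially small in $\ell$. If such a path joins two clusters, and its opinions interpolate between theirs, then neighbors on the path trust each other, and the path steadily pulls the clusters together. Random fluctuations can break it, but only after a time which is more than exponential in $\ell$. Long paths would therefore dissipate more variance than the population has.

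The difficulty is that the paths are rare, and that little is known about the nonlinear dynamics around them, which might disconnect them before they have done their work. We get around it by using paths which stay frozen, and invisible to the rest of the network, until a very late random time. At that time their surroundings are almost at rest, and a chain reaction turns them into conductors.

Section~\ref{s:local} describes the clusters in the large-population limit. Section~\ref{s:paths} contains the analysis of long paths, including a sub-Gaussian bound for linear gossip which holds on general graphs, uniformly in time. The main theorem is proved in Section~\ref{s:unique}.

Let us close with the related literature. The nearest work is by Schawe, Fontaine and Hern\'andez \cite{SFH}. They found numerically that the consensus threshold of the deterministic Hegselmann--Krause model on sparse random graphs appears to vanish as $n$ grows, and they attributed this to bridges of agents between clusters. The idea that bridges merge clusters is theirs. For gossip dynamics, in which bridges are only metastable, simulations on Erd\H os--R\'enyi graphs show instead a phase with several macroscopic clusters \cite{KB}. Rigorous results on networks have mostly concerned unanimity, for which Fortunato \cite{Fortunato} predicted the threshold $R=1/2$ with uniform opinions on $[0,1]$. This was proved on $\mathbb Z$ in \cite{Lanchier,Haggstrom}, and sufficient conditions on other graphs were given in \cite{HH,LL}; all of these require $R$ to be comparable with the diameter of the opinion set. The mean-field limit for the sharp threshold was derived in \cite{GGL}, and limits which are uniform in time were obtained for certain anchored models in \cite{ZM}. We know of no earlier proof of near-consensus on a sparse random network for small $R$. Our use of dissipated energy follows \cite{HH}, and the duality in Section~\ref{s:conc} is H\"aggstr\"om's \cite{Haggstrom}. Weighing the lifetime of a rare subgraph against its frequency is familiar from the contact process; see, for example, \cite{CD}.

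\section{Problem setting and main results}\label{s:main}

Throughout, $\X\subset\mathbb R^d$ is a bounded open convex set of diameter $\Delta$, and $|\cdot|$ is the Euclidean norm or the cardinality of a set. We write $\langle\mu,\varphi\rangle$ for $\int\varphi\,d\mu$, and $W_1$ for the Kantorovich--Wasserstein distance, so that $W_1(\mu,\delta_m)=\int|x-m|\,d\mu(x)$. An event holds with high probability if its probability tends to $1$ as $n\to\infty$.

\subsection{The stochastic model}

Fix a weight $\omega\in(0,1/2]$, put $\bar\omega=1-\omega$, and fix $R>0$. Let $\Q_R$ be the set of continuous functions $q:[0,\infty)\to[0,1]$ with $q(0)=1$ which are positive on $[0,R)$ and vanish on $[R,\infty)$. We call them confidence functions, and give $\Q_R$ the uniform metric.

The agents are the vertices of a graph. Their initial opinions $X^v_0$ are independent, with a law $\mu_0$ which has a density bounded away from zero on $\X$. Its mean is denoted by $m$. The \emph{gap} of an edge $e=vw$ is $g_t(e)=|X^v_t-X^w_t|$. Each edge rings at the times of an independent rate-$1$ Poisson process, and each ring carries an independent mark, uniform on $[0,1]$. A ring of $e=vw$ at time $t$ is \emph{accepted} if its mark is less than $q(g_{t^-}(e))$. In that case the edge is \emph{updated}:
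\[
X^v_t=\bar\omega X^v_{t^-}+\omega X^w_{t^-},\qquad X^w_t=\bar\omega X^w_{t^-}+\omega X^v_{t^-}.
\]

We shall call $q\in\Q_R$ \emph{flat} if $q=1$ on some interval $[0,R_0]$, $R_0>0$, and there are $\gamma\ge8$ and $c_1,c_2>0$ such that
\begin{equation}\label{flat}
\exp(-c_2u^{-\gamma})\le q(R-u)\le\exp(-c_1u^{-\gamma})\qquad\text{for all small }u>0.
\end{equation}
Flat functions are dense in $\Q_R$, since only the behavior near $0$ and $R$ is constrained.

\begin{example}[Smoothed Deffuant--Weisbuch threshold]
For $0<h<R/2$, let $q=1$ on $[0,R-2h]$, let $q(s)=\exp(-h^8/(R-s)^8)$ on $[R-h,R)$, and interpolate smoothly and monotonically in between. This $q$ is flat and of class $C^\infty$. It coincides with the sharp threshold $\mathbf 1_{[0,R)}$ outside an interval of length $2h$.
\end{example}

\subsection{Main result and comparison with the mean-field dynamics}

Let $G_n$ be the graph on $n$ vertices in which each edge is present independently with probability $\lambda/n$, and let $\mu^n_t=n^{-1}\sum_v\delta_{X^v_t}$ be the empirical opinion distribution on $G_n$.

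\begin{theorem}\label{t:main}
There is a constant $K_0$, depending only on $\X$ and $R$, with the following property. Let $\lambda\ge2$, let $\omega$ and $\mu_0$ be as above, and let $q$ be flat. Then there is a finite $t_0$, independent of $n$, such that with high probability:
\begin{itemize}
\item[\rm(a)] $W_1(\mu^n_t,\delta_m)\le K_0\log\lambda/\lambda$ for all $t\ge t_0$;
\item[\rm(b)] all opinions converge as $t\to\infty$, and at least $(1-K_0\log\lambda/\lambda)\,n$ of them have the same limit.
\end{itemize}
Moreover, for given $\lambda$, $\omega$ and $\mu_0$, the same conclusions hold for every $q$ in an open dense subset of $\Q_R$.
\end{theorem}

\begin{remark}
Some exceptional agents are unavoidable, as about $e^{-\lambda}n$ vertices are isolated. The theorem is informative when $\lambda$ is large in terms of $\X$ and $R$. It gives no bound on $t_0$, which we expect to be far beyond the reach of simulations. The discontinuous function $\mathbf 1_{[0,R)}$ is not covered, and that case remains open.
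\end{remark}

The mean-field ODE of the model is
\begin{equation}\label{ode}
\frac d{dt}\langle\nu_t,\varphi\rangle=\frac12\iint q(|x-y|)\,A\varphi(x,y)\,d\nu_t(x)\,d\nu_t(y),\qquad\nu_0=\mu_0,
\end{equation}
where $A\varphi(x,y)=\varphi(\bar\omega x+\omega y)+\varphi(\bar\omega y+\omega x)-\varphi(x)-\varphi(y)$. It has a unique solution \cite[Theorem~1]{CF}. The next result, which is not used later, confirms that Theorem~\ref{t:main} is at odds with this equation.

\begin{proposition}
Let $\X=(0,1)$, $R\le1/3$ and $q\in\Q_R$. There is $\eps>0$ such that, if $m=1/2$ and $\int\min(x,1-x)^2d\mu_0\le\eps$, then $\nu_t$ gives mass at least $1/3$ to each of $[0,R/10]$ and $[1-R/10,1]$, for all $t$.
\end{proposition}

\begin{proof}
Take $u\le R/10$ so small that $\beta=R-u$ satisfies $(R+u)^2-\beta^2\le2\omega\bar\omega(\beta-u)^2$. Put $\psi(x)=\min(x,1-x,\beta)^2$ and $M=[\beta,1-\beta]$. Then $A\psi=0$ on $M\times M$. Up to reflection, the other interacting pairs have $y\le x<y+R$ and $y<\beta$. If $x\le\beta$, then $A\psi=-2\omega\bar\omega(x-y)^2$. If $x>\beta$, then $x\in M$ and
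\[
A\psi\le x^2-\beta^2-2\omega\bar\omega(x-y)^2,
\]
which is at most $1$, and is nonpositive when $y\le u$. Hence, for some $c>0$, the derivative of $\langle\nu_t,\psi\rangle$ is at most
\[
\nu_t((u,\beta))\,\bigl[\nu_t(M)-c\,\nu_t([0,u/2])\bigr]
\]
plus the reflected term. While $\langle\nu_t,\psi\rangle\le2\eps$, the mass of $(u/2,1-u/2)$ is at most $8\eps/u^2$. The mean stays equal to $1/2$, so for small $\eps$ each of the two end intervals has mass at least $1/3$, and the derivative is nonpositive. Thus $\langle\nu_t,\psi\rangle\le\eps$ for all $t$.
\end{proof}

\section{Behavior of the large-population limit}\label{s:local}

In this section, we pass to the local limit of $G_n$. We show that the limiting opinion distribution is essentially a sum of heavy atoms, and that each of them is carried by well-connected agents.

\subsection{The limit tree and its dissipation}

Let $\T$ be the Galton--Watson tree with Poisson$(\lambda)$ offspring and root $o$, marked with the initial opinions and the clocks. Let $B_r$ be the ball of radius $r$ about $o$. We use two standard facts \cite{AL,vdH}. First, the average over the vertices of $G_n$ of a bounded measurable function of the marked $r$-ball converges in probability to its expectation at the root of $\T$. Second, the mass transport principle $\E\sum_vF(o,v)=\E\sum_vF(v,o)$ holds for every nonnegative isomorphism-invariant function $F$ of the marked tree and two vertices. In particular, what holds almost surely at the root holds almost surely at every vertex.

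Data at distance $r$ from $v$ can affect $X^v_t$ only if the edges of a self-avoiding path of length $r$, ending at $v$, ring one after the other before time $t$. For a given path this has probability at most $t^r/r!$. The expected number of such paths is at most $\lambda^r$, both in $\T$ and in $G_n$. So, almost surely, each $X^v_t$ on $\T$ is determined by finitely many rings and initial opinions. Also $\mu^n_t$ converges in probability to the law $\mu_t$ of $X^o_t$.

For convex $\varphi$, no update increases $\langle\mu^n_t,\varphi\rangle$, so $\langle\mu_t,\varphi\rangle$ is nonincreasing. Differences of continuous convex functions are dense in $C(\overline\X)$. Therefore $\mu_t$ converges weakly to a law $\mu_\infty$ on $\overline\X$, with mean $m$.

Define the dissipation by $D_t(e)=q(g_t(e))\,g_t(e)^2$ and $D_t(v)=\sum_{e\ni v}D_t(e)$. On a finite graph, an update of an edge with gap $g$ lowers $\sum_v|X^v-m|^2$ by $2\omega\bar\omega g^2$. Letting $n\to\infty$ and using Fatou's lemma, one gets
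\begin{equation}\label{energy}
\E\int_0^\infty D_t(o)\,dt\le C_0:=\frac{\Delta^2}{\omega\bar\omega}.
\end{equation}

\begin{lemma}\label{l:edge}
Almost surely, on $\T$ and on any finite graph, the following holds for each edge $e$. For every $\eps>0$, only finitely many updates of $e$ occur with gap at least $\eps$. Moreover, either $g_t(e)\to0$ or $\liminf_tg_t(e)\ge R$.
\end{lemma}

\begin{proof}
By the energy bound, the squared gaps at the updates of $e$ have a finite sum. This gives the first claim, and shows that the jumps of each opinion tend to zero. Condition on the graph. At a stopping time with $g_t(e)\in[\eps,R-\eps]$, the next ring among the edges meeting $e$ is an accepted ring of $e$ with probability bounded away from zero. By the conditional Borel--Cantelli lemma, $g_t(e)$ eventually avoids $[\eps,R-\eps]$. It cannot keep jumping across this interval.
\end{proof}

A \emph{factor set} is a set $S$ of vertices of $\T$ such that whether $v\in S$ is a fixed measurable function of the marked tree rooted at $v$. Put
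\[
\rho(S)=\P(o\in S),\qquad\Ed(S,S')=\E\sum_{v\sim o}\mathbf 1\{o\in S,\ v\in S'\},\qquad p=\frac{20\log\lambda}{\lambda}.
\]

\begin{lemma}\label{l:dens}
There is $p_0>0$ such that, for all factor sets:
\begin{itemize}
\item[\rm(i)] if $S,S'$ are disjoint and $\rho(S),\rho(S')>p$, then $\Ed(S,S')\ge\frac\lambda2\rho(S)\rho(S')$;
\item[\rm(ii)] if $\rho(S)>2p$, then $\Ed(S,S)\ge6\rho(S)$;
\item[\rm(iii)] if $\rho(S)<p_0$, then $\Ed(S,S)\le\frac52\rho(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first $G_n$, with $n\rho$ counting vertices and $n\Ed$ counting ordered adjacent pairs. For $s\ge s'\ge p$, there are at most $(e/p)^{2sn}\le\lambda^{2sn}$ pairs of disjoint sets of sizes $sn$ and $s'n$. By Chernoff's bound, each violates the inequality in (i) with probability at most $\exp(-\lambda ss'n/8)\le\lambda^{-5sn/2}$. So (i) holds for all pairs at once, with high probability. Splitting $S$ into halves then gives (ii), because $\lambda\rho(S)^2/4\ge10\rho(S)\log\lambda$ and $10\log2>6$.

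The expected number of sets of size $j\le p_0n$ which span more than $5j/4$ edges is at most $(en/j)^j(e\lambda j/n)^{5j/4}$. For small $p_0$, the sum over $j$ tends to zero, which gives (iii).

By local convergence, the inequalities pass to factor sets determined by a ball of finite radius. Every factor set is approximated in probability by such sets, and the degree of $o$ is integrable, so they hold in general.
\end{proof}

\subsection{Opinion clusters}

Call an atom of $\mu_\infty$ \emph{heavy} if its mass exceeds $2p$. Fix a partition of $\overline\X$ into $N$ Borel sets of diameter less than $R$.

\begin{lemma}\label{l:atoms}
The heavy atoms lie in $\X$, are at mutual distance at least $R$, and together have mass at least $1-4pN$.
\end{lemma}

\begin{proof}
A set of diameter less than $R$ cannot contain two disjoint Borel sets of $\mu_\infty$-mass greater than $p$. Indeed, these could be taken compact. They would then have open neighborhoods $U,U'$ with $|x-x'|\in[\eps,R-\eps]$ on $U\times U'$, and with $\mu_t(U),\mu_t(U')>p$ for large $t$. Lemma~\ref{l:dens}(i) would bound $\E D_t(o)$ away from zero, contrary to \eqref{energy}.

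This separates the heavy atoms. A set of mass greater than $4p$ which contains no heavy atom splits into two parts of mass greater than $p$. So each cell of the partition has mass at most $4p$ outside the heavy atoms.

Finally, if $a\in\partial\X$, take an affine $f$, positive on $\X$, with $f(a)=0$. Testing against the convex function $(1-f/\eps)_+$ gives $\mu_\infty(\{a\})\le\mu_0(f<\eps)$, which tends to zero with $\eps$.
\end{proof}

From now on, until the proof of Theorem~\ref{t:main}, $q$ is flat. Say that a vertex is \emph{well connected} in an opinion configuration if it lies in a subtree of minimum degree at least $3$, all of whose edges have gap at most $R_0$.

\begin{proposition}\label{p:host}
Let $a$ be a heavy atom. With positive probability, $X^o_t\to a$ and $o$ is well connected at all sufficiently large times.
\end{proposition}

\begin{proof}
Let $F_T$ be the graph of the edges with $g_t\le R_0$ for all $t\ge T$. Choose $T$ so that the expected number of edges at $o$ which have $g_t\to0$, but are not in $F_T$, is at most $p$. Let $H$ be what remains of $F_T$ after repeatedly deleting all vertices of degree at most $2$. Its minimum degree is at least $3$. Write $d_H$ for the degree of $o$ in $H$, with $d_H=0$ if $o\notin H$.

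We first show that $X^o_t$ converges almost surely on $\{o\in H\}$. Let $S\subset H$ be a factor set with $\rho(S)<p_0$. Since $\E[d_H;o\in S]\ge3\rho(S)$, Lemma~\ref{l:dens}(iii) gives
\[
\E\sum_{v\sim_Ho}\mathbf 1\{o\in S,\ v\notin S\}\ge\tfrac16\,\E[d_H;o\in S].
\]
Let $\varphi\ge0$ be $1$-Lipschitz with $\mu_\infty(\operatorname{supp}\varphi)<p_0$, and put $\varphi_v=\varphi(X^v_t)$. For large $t$, apply the last bound to the sets $\{v\in H:\varphi_v^2>s\}$ and integrate over $s>0$. As $q(g_t)=1$ on the edges of $H$, the Cauchy--Schwarz inequality yields
\[
\E[d_H\varphi_o^2]\le6\,\E\sum_{v\sim_Ho}(\varphi_o^2-\varphi_v^2)_+\le12\,\E[d_H\varphi_o^2]^{1/2}\,\E[D_t(o)]^{1/2}.
\]
By \eqref{energy}, $\int_0^\infty\varphi(X^o_t)^2dt<\infty$ almost surely on $\{o\in H\}$. Given the tree, after any stopping time $X^o$ stays constant for a unit of time with probability bounded away from zero. By the conditional Borel--Cantelli lemma, $\varphi(X^o_t)\to0$ on $\{o\in H\}$.

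Fix a coordinate $i$. Every open interval contains a nondegenerate closed rational interval $J$ with $\mu_\infty(x_i\in J)<p_0$. Take for $\varphi$ the tent function of $x_i$ on $J$. Since the jumps of $X^o$ tend to zero, its $i$th coordinate crosses $J$ only finitely often. Hence $X^o_t$ has a limit $X^o_\infty$ on $\{o\in H\}$.

Now let $\eps<R/3$ and $S_t=\{v:|X^v_t-a|<\eps\}$. For large $t$ one has $\rho(S_t)>2p$, and so $\Ed(S_t,S_t)\ge6\rho(S_t)$. By Lemma~\ref{l:edge}, an edge which lies in $S_t$ at arbitrarily large times has $g_t\to0$. Thus the edges outside $F_T$ contribute at most $p+o(1)$ to $\Ed(S_t,S_t)$. Charge each edge of $F_T\setminus H$ to the endpoint deleted first, or to both in case of a tie. No vertex is charged more than twice, so by mass transport these edges contribute at most $4\rho(S_t)$. It follows that
\[
\E[d_H;o\in S_t]\ge2\rho(S_t)-p-o(1)\ge3p-o(1).
\]
Letting $t\to\infty$ and then $\eps\to0$ gives $\E[d_H;X^o_\infty=a]\ge3p$.
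\end{proof}

\section{Behavior of long paths}\label{s:paths}

This section shows that a long path between two clusters at rest conducts for a very long time, and that such a path can emerge from a frozen one. All scales are functions of a large integer $k$:
\[
\ell=k^5,\qquad\tau=\exp(k^{15/2}),\qquad r=\lceil\tau^{3/2}\rceil,\qquad V=(2\lambda)^{2r},\qquad\eta=\tau^{-2/\gamma}\ge\tau^{-1/4}.
\]
Here $\ell$ is the length of the path, $\tau$ the time for which it will conduct, and $r$ a distance which information cannot cover in that time. The letters $c,C$ denote positive constants which do not depend on $k$, and may change from line to line.

\subsection{Concentration around harmonic profiles}\label{s:conc}

By the \emph{linear process} we mean the one in which every ring is accepted. We consider it on connected, locally finite graphs on which, almost surely, each opinion at each time is determined by finitely many rings. A function $f$ is harmonic if $\sum_{w\sim v}(f(w)-f(v))=0$ for all $v$.

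\begin{lemma}\label{l:gauss}
Let $Y$ be the linear process started from a real harmonic function $f$ with $|f(v)-f(w)|\le1$ on every edge. For every vertex $y$, every $t\ge0$ and every $L\ge1$,
\[
\P\bigl(|Y^y_t-f(y)|>4L\bigr)\le2\exp(-L^2).
\]
\end{lemma}

\begin{proof}
Assume $f(y)=0$. The update matrices are symmetric and the clocks are reversible in time. Hence $Y^y_t$ has the law of $\sum_v\zeta_t(v)f(v)$, where $\zeta$ is the linear process started from $\mathbf 1_{\{y\}}$. We use the following deterministic bound, proved in \cite{Gollin} for $\omega=1/2$ and in \cite[Theorem~2.1]{GV} for $\omega\le1/2$: after any finite sequence of updates,
\begin{equation}\label{sad}
\zeta(v)\le\frac1{1+\operatorname{dist}(y,v)}.
\end{equation}

Let $\chi(s)=\min(s,1/L)$ and $\chi_v=\chi(\zeta(v))$. By \eqref{sad}, $|f|\le L$ at the vertices with $\zeta>1/L$, and at their neighbors. In particular $|\sum_v(\zeta(v)-\chi_v)f(v)|\le L$.

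An update of $e=vw$ turns $\chi_v$ into $\bar\omega\chi_v+\omega\chi_w+j_v$, and similarly for $w$, where $j_v,j_w\ge0$ by concavity. These remainders vanish unless $\zeta>1/L$ at $v$ or $w$. Their sum over all updates is the total increase of $\sum_v\chi_v$, which is at most $1$. Therefore
\begin{equation}\label{mart}
\Bigl|\sum_v\zeta_t(v)f(v)-M_t\Bigr|\le2L,
\end{equation}
where $M_t$ is the sum, over the rings up to time $t$, of
\[
\xi_e=\omega(\chi_w-\chi_v)(f(v)-f(w)).
\]
Harmonicity gives $\sum_e\xi_e=0$ at all times. Also $|L\xi_e|\le1/2$.

Let $\Psi(s)=\int_0^s\chi$. Suppose $\zeta(v)\ge\zeta(w)$, and put $\kappa=\chi_v-\chi_w$. The update lowers $\sum_u\Psi(\zeta(u))$ by
\[
\int_0^{\omega(\zeta(v)-\zeta(w))}\bigl[\chi(\zeta(v)-s)-\chi(\zeta(w)+s)\bigr]ds\ge\int_0^{\omega\kappa}(\kappa-2s)\,ds=\omega\bar\omega\kappa^2\ge\xi_e^2.
\]
So the sum $[M]_t$ of the squared jumps of $M$ never exceeds $\Psi(1)\le1/L$. Since $\exp(s-s^2)\le1+s$ for $s\ge-1/2$, the processes $\exp(\pm LM_t-L^2[M]_t)$ are positive supermartingales. Hence $\P(|M_t|\ge2L)\le2\exp(-2L^2+L)$, and the claim follows from \eqref{mart}.
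\end{proof}

\subsection{Conducting paths}

Consider two rooted trees, on which the dynamics is well defined, whose roots are joined by a path
\[
o=v_0,\ v_1,\ \dots,\ v_\ell,\ v_{\ell+1}=o'.
\]
We call $v_0v_1$ and $v_\ell v_{\ell+1}$ the end edges. For $a',b'\in\X$, put $z_i=a'+i(b'-a')/(\ell+1)$.

An edge of one of the trees is \emph{tight} if its gap is at most $\eta/r$, and \emph{loose} if its gap is at least $R-\eta$. A rooted tree is \emph{tame} if $|B_{2r}|\le V$ and all degrees in $B_r$ are at most $\tau^2$. It is \emph{quiet}, in a given opinion configuration, if it is tame and every edge of $B_r$ is tight or loose.

\begin{lemma}\label{l:conduct}
Fix $C_1$, and let $k$ be large enough. Start from a configuration $x$ in which both trees are quiet, each root is well connected in its tree, and
\[
|x^{v_i}-z_i|\le C_1/k,\qquad0\le i\le\ell+1,
\]
for some $a',b'$ with $|a'-b'|\ge R/2$. Then, with probability at least $1/2$,
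\[
\int_0^\tau\sum_{i=0}^\ell D_t(v_iv_{i+1})\,dt\ge\frac{R^2\tau}{10\ell}.
\]
\end{lemma}

\begin{proof}
Replace the initial opinion of each vertex beyond depth $r$ by that of its ancestor at depth $r$. This affects the opinions on the path before time $\tau$ with probability at most $2V\tau^r/r!=o(1)$. After the change, every edge of the trees is tight or loose, and at most $2V$ are loose. In the rest of the proof these words refer to time $0$.

Let $Y$ be the process, driven by the same clocks, in which all rings of tight edges and path edges are accepted, and all rings of loose edges are rejected. We shall show that $Y$ is the true process up to time $\tau$, with probability $1-o(1)$.

\emph{The path does not break.} Let $\Gamma_o$ and $\Gamma_{o'}$ be the components of the roots in the graph of tight edges, and let $\Gamma$ be their union with the path. An edge with gap at most $R_0$ is not loose. So $\Gamma_o$ contains a binary tree rooted at $o$, and its effective resistance from $o$ to infinity is at most $1$. The voltage $G$ of the unit current from $o$ to infinity in $\Gamma_o$ therefore satisfies
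\[
0\le G\le1,\qquad\sum_{w\sim v,\ w\in\Gamma_o}(G(w)-G(v))=-\mathbf 1\{v=o\}.
\]
Let $G'$ be its analogue on $\Gamma_{o'}$. Define $f(v_i)=i$, $f=G-G(o)$ on $\Gamma_o$, and $f=\ell+1+G'(o')-G'$ on $\Gamma_{o'}$. Then $f$ is harmonic on $\Gamma$, with increments at most $1$.

Within a tight component, initial opinions differ by at most $2\eta$. Hence $x$ differs from $a'+f\,(b'-a')/(\ell+1)$ by at most $C/k$, uniformly on $\Gamma$. The linear process does not increase uniform distances. So Lemma~\ref{l:gauss}, with $L=k^4$, shows that, for each $i$ and $t$, the bound
\begin{equation}\label{close}
|Y^{v_i}_t-z_i|\le C/k
\end{equation}
fails with probability at most $2\exp(-k^8)$. Once it fails, with probability at least $1/e$ no edge at $v_i$ rings for a time $1/(\tau^2+1)$. Integrating over $t$, the probability that \eqref{close} fails for some $i$ and some $t\le\tau$ is at most $C\ell\tau^3\exp(-k^8)=o(1)$.

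As long as \eqref{close} holds, all gaps on the path are less than $R_0$. By convexity, the opinions in $\Gamma_o$ and $\Gamma_{o'}$ stay within $C/k$ of $a'$ and $b'$. Those in other tight components move by at most $2\eta$. So every opinion stays within $C/k$ of its initial value. In particular $q=1$ on tight edges and path edges, and loose edges have gap at least $R-C/k$.

\emph{No loose edge is updated.} Let $Y^\circ$ be defined like $Y$, but with the rings of the path rejected as well. It stays within $2\eta$ of $x$. The sum of $|Y^v-Y^{\circ,v}|$ over the two trees does not increase at updates of tight edges, and increases by at most $\Delta$ at each ring of an end edge. With probability $1-o(1)$, there are at most $3\tau$ such rings by time $\tau$.

As long as this bound holds, at most $3\Delta\tau/\eta$ vertices of the trees have $|Y^v-Y^{\circ,v}|>\eta$. They meet at most $\tau^4$ loose edges, and every other loose edge has gap at least $R-7\eta$. Thus, until one of our bounds fails, \eqref{flat} shows that the sum of $q$ over the gaps of the loose edges is at most
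\[
\tau^4\exp(-ck^8)+2V\exp(-c\tau^2)=o(1/\tau).
\]
With probability $1-o(1)$, no ring of a loose edge before time $\tau$ has a mark small enough to be accepted.

On the intersection of these events, $Y$ obeys the rules of the true process up to time $\tau$. By \eqref{close} and the Cauchy--Schwarz inequality, the dissipation on the path is then at least $(R/2-C/k)^2/(\ell+1)\ge R^2/(10\ell)$ at every $t\le\tau$.
\end{proof}

\subsection{Dormant paths}

The next lemma is deterministic. It provides a path which cannot interact with agents near $a$ or $b$, and in which nothing happens until its first edge is updated. That update can set off a chain reaction which ends in an almost linear profile.

\begin{lemma}\label{l:fuse}
Let $a,b\in\X$ with $|a-b|\ge R$. There are $\delta\in(0,R/4)$, an integer $K$ and a constant $C$ with the following property. For every large multiple $k$ of $K$, and all $a',b'$ within $\delta$ of $a,b$, there are $s_1,\dots,s_\ell\in\X$, at distance at least $\delta$ from $\partial\X$, such that:
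\begin{itemize}
\item[\rm(i)] $|s_1-a|\ge R+2\delta$, $|s_\ell-b|\ge R+2\delta$ and $|s_1-s_2|=R$;
\item[\rm(ii)] for $2\le i<\ell$, either $s_{i+1}=s_i$ or $|s_{i+1}-s_i|\ge R+\delta$, and the latter holds for $i=2$;
\item[\rm(iii)] some sequence of at most $Ck^7\log k$ updates of the edges of $v_1,\dots,v_\ell$ takes $(s_i)$ to within $C/k$ of $(z_i)$, uniformly in $i$. It begins with $v_1v_2$, and every later update occurs with gap at most $R-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha>0$ such that $\X$ contains the balls of radius $3\alpha$ about $a$ and $b$. Then take $K$ large, and finally $\delta$ small. Parametrize the line through $a'$ and $b'$ by arc length, so that $a'=\alpha$ and $b'=\Lambda-\alpha$, where $R+2\alpha-2\delta\le\Lambda\le\Delta$. All values will lie in the segment $[0,\Lambda]$, which is at distance at least $\alpha$ from $\partial\X$. Put $h=R+2\delta$.

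Cut the path into $J=\ell/K$ cells of $K$ vertices. Choose $w_1,\dots,w_J\in[\alpha/2,\Lambda-\alpha/2]$ with
\[
w_1=\Lambda-\alpha/2,\qquad w_J=\alpha/2,\qquad|w_{j+1}-w_j|\le\delta,
\]
such that $w_j$ is the average of $z$ over cell $j$, except for boundedly many cells at the two ends. Choose integers $n_j$ such that the numbers $n_j-Kw_j/\Lambda$, and their partial sums, lie in $[-1,1]$. For large $K$, one has $3\le n_j\le K-1$.

Put $y_j=(1-h/\Lambda)w_j$. Give the first $n_j$ vertices of cell $j$ the high value $y_j+h$, and the others the low value $y_j$. As an exception, set $s_1=y_1+R$ and $s_2=y_1$. Property (ii) is then clear. Property (i) follows, for small $\delta$, from $y_1\ge\frac34(2\alpha-4\delta)$ and $y_J\le\alpha/2$. Apart from the exception, the sum over cell $j$ is $Kw_j+h(n_j-Kw_j/\Lambda)$. Hence the partial sums of $s_i-z_i$ are bounded independently of $k$. The updates are performed in three stages.

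\emph{Stage 1.} Update each edge once, from left to right. Call the value at the left endpoint of the next edge to be updated the carried value. Define the position of a value $x$ relative to cell $j$ as $(x-y_j)/h$, and put $\eps=\omega^K/4$.

We claim that the carried value meets the run of high values of each cell at a position in $[\eps,3/4]$. This holds in the first cell, where the position after the first update is $\omega R/h$. Each high vertex multiplies its distance from $1$ by $\omega$, so it leaves the high run in $[1/2,1-\eps]$. Each low vertex multiplies the position by $\omega$, so it leaves the cell in $[2\eps,1/2]$. Passing to the next cell shifts positions by at most $\delta/h\le\eps$, which proves the claim.

The position is thus always in $[\eps,1-\eps]$, and every gap after the first is at most $(1-\eps)h$. The value left behind by an update has position in $[\eps/2,1-\eps/2]$ relative to the cell of the right endpoint. So the values in each cell now lie in an interval of length $(1-\eps)h+\delta$, which is at most $R-\delta$ for small $\delta$.

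\emph{Stage 2.} By a bounded number of updates inside each cell, bring its values within $R/K$ of their mean. The mean of cell $j$ is within $4h/K$ of $w_j$. For large $K$ and small $\delta$, all gaps are now at most $R/4$.

\emph{Stage 3.} Cut the path into blocks of $k$ vertices. Inside each block, update alternately all odd edges and all even edges. An update multiplies the signed gap $g$ of its edge by $1-2\omega$, and adds $\omega g$ to the two adjacent signed gaps. By induction, after each step the gaps just updated are at most $(1-2\omega)R/2$, and the other gaps in the block are at most $R/2\le R-\delta$.

Two consecutive steps lower the sum $U$ of squared deviations from the block mean by at least $c\sum g^2\ge ck^{-2}U$, where the sum is over the gaps in the block before these steps. So $Ck^2\log k$ steps, that is, $Ck^7\log k$ updates in all, bring every value within $1/k$ of its block mean.

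The first two stages update each edge boundedly often, so after them the partial sums of the differences from $z_i$ are still bounded. The block means therefore differ from those of $z$ by at most $C/k$. Since $z$ varies by at most $C/k$ on a block, (iii) follows.
\end{proof}

\section{Uniqueness of the macroscopic cluster}\label{s:unique}

We now combine the two previous sections. No rate of convergence to equilibrium is available, so we first bound the total time for which $\T$ fails to be quiet.

\begin{lemma}\label{l:quiet}
The tree $\T$ is tame with probability tending to $1$ as $k\to\infty$, and, for some constant $C_2$,
\[
\int_0^\infty\P(\T\text{ is tame, but not quiet at time }t)\,dt\le\exp(C_2\tau^2).
\]
\end{lemma}

\begin{proof}
The first claim follows from $\E|B_j|\le2\lambda^j$ and the Poisson tail bound. By \eqref{flat}, an edge which is neither tight nor loose has $D_t(e)\ge(\eta/r)^2\exp(-c_2\tau^2)$. If some $v\in B_r$ has at most $V$ vertices within distance $2r$, then $|B_r|\le V$. So mass transport gives
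\[
\E\Bigl[\mathbf 1\{|B_{2r}|\le V\}\sum_{v\in B_r}D_t(v)\Bigr]\le V\,\E D_t(o).
\]
Markov's inequality and \eqref{energy} complete the proof.
\end{proof}

\begin{proposition}\label{p:unique}
If $q$ is flat, then $\mu_\infty$ has at most one heavy atom.
\end{proposition}

\begin{proof}
Suppose that $a\ne b$ are heavy atoms. By Lemma~\ref{l:atoms}, Lemma~\ref{l:fuse} applies to them; take $\delta$ and $K$ from it, and let $k$ be a large multiple of $K$. Join the roots $o,o'$ of two independent copies of $\T$ by the path $v_0,\dots,v_{\ell+1}$, with its own independent opinions and clocks. We estimate from both sides
\[
I=\E\int_0^\infty\sum_{i=0}^\ell D_t(v_iv_{i+1})\,dt.
\]

\emph{Upper bound.} Rooted at $v_i$, $1\le i\le\ell$, the joined tree has the law of $\T$ conditioned on the root having two children, and on $\ell-1$ specified descendants having one child each. This event has probability $\frac12\lambda^{\ell+1}e^{-\lambda\ell}\ge e^{-\lambda\ell}$. By \eqref{energy},
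\begin{equation}\label{upper}
I\le C_0\,\ell\,e^{\lambda\ell}\le\exp(Ck^5).
\end{equation}

\emph{A late random time.} Let $X^\circ$ denote the processes on the two trees without the path. By Proposition~\ref{p:host}, there are $T_0$ and $c_0>0$, independent of $k$, such that the following event $E$ has probability at least $c_0$: at all times $t\ge T_0$, both roots are well connected in $X^\circ_t$, and their opinions are within $\delta$ of $a$ and $b$, respectively.

By \eqref{flat}, there is $u=c\eta\ge c\tau^{-1/4}$ such that $q\le\exp(-(C_2+1)\tau^2)$ on $[R-u,R)$. Independently of the trees, let $Z$ be uniform on $[R-u,R)$ and, given $Z$, let $\sigma$ be exponential with rate $q(Z)>0$. The density of $\sigma$ is at most $\exp(-(C_2+1)\tau^2)$. By Lemma~\ref{l:quiet}, with probability $1-o(1)$, one has $\sigma>T_0$ and both trees are quiet in $X^\circ_{\sigma+1}$.

Cover each of the $\delta$-balls about $a$ and $b$ by $Ck^d$ balls of radius $1/k$ centered in it. For some deterministic pair of centers $a',b'$, the following event $E'$ then has probability at least $ck^{-2d}$: $E$ holds, $\sigma>T_0$, and in $X^\circ_{\sigma+1}$ both trees are quiet and the roots are within $1/k$ of $a'$ and $b'$.

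\emph{Planting a dormant path.} Take $s_1,\dots,s_\ell$ from Lemma~\ref{l:fuse}, for these $a',b'$. Define a law $\pi$ for the initial opinions of $v_1,\dots,v_\ell$ as follows. For $i\ge2$, $X^{v_i}_0$ is uniform on the ball of radius $1/k$ about $s_i$. Further,
\[
X^{v_1}_0=X^{v_2}_0+Z\Theta,
\]
where $\Theta$ is uniform on the unit vectors within $1/k$ of $(s_1-s_2)/R$. All these choices are independent. Then $|X^{v_i}_0-s_i|\le C/k$ for every $i$. The law $\pi$ is supported in $\X^\ell$, with density at most $(Ck)^{d\ell}/u$. As the density of $\mu_0$ is bounded below,
\begin{equation}\label{dom}
\mu_0^{\otimes\ell}\ge u\exp(-C\ell\log k)\,\pi.
\end{equation}

Under $\pi$, realize $\sigma$ as the first ring of $v_1v_2$ with mark less than $q(Z)$. It is a stopping time. Consider the event that:
\begin{itemize}
\item $E'$ holds;
\item the end edges do not ring in $[0,T_0]$;
\item the rings of the $\ell+1$ path edges in $(\sigma,\sigma+1]$ are exactly the updates of Lemma~\ref{l:fuse}(iii) after the first, in order, and their marks are less than $q_*=\min_{[0,R-\delta/2]}q$.
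\end{itemize}
The first two requirements are independent. Given them, the third has probability $e^{-(\ell+1)}q_*^j/j!$, where $j\le Ck^7\log k$ is the number of prescribed rings. So the event has probability at least $\exp(-Ck^7\log^2k)$.

On this event, before time $\sigma$, the only path edges to be updated are those with $s_i=s_{i+1}$. Indeed, such updates keep each $X^{v_i}$ within $C/k$ of $s_i$, and do not involve $v_1$ or $v_2$. The gap of $v_1v_2$ therefore stays equal to $Z$, and the remaining inner edges keep gaps greater than $R$, by (ii). The end edges are silent until $T_0$, and afterwards have gaps greater than $R$, by (i).

The end edges are also silent in $(\sigma,\sigma+1]$, so the two trees follow $X^\circ$ up to time $\sigma+1$. From time $\sigma$ on, the path follows the sequence in (iii) with an error of at most $C/k$, and all the prescribed rings are accepted. Hence the configuration at time $\sigma+1$ satisfies the hypotheses of Lemma~\ref{l:conduct}, with a constant $C_1$ independent of $k$.

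\emph{Lower bound.} The event $E$ involves the future, but the event that those hypotheses hold at time $\sigma+1$ does not, and we have just bounded its probability from below. The strong Markov property, Lemma~\ref{l:conduct} and \eqref{dom} give
\[
I\ge u\,\exp(-Ck^7\log^2k)\,\frac{R^2\tau}{20\ell}\ge\exp\Bigl(\tfrac34k^{15/2}-Ck^7\log^2k\Bigr).
\]
For large $k$, this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $q$ be flat and put $\eps=4pN$. If $\eps<1$, then Lemma~\ref{l:atoms} and Proposition~\ref{p:unique} show that $\mu_\infty$ has an atom $a$ of mass at least $1-\eps$. As $\mu_\infty$ has mean $m$, one gets $|a-m|\le\Delta\eps$ and $W_1(\mu_\infty,\delta_m)\le2\Delta\eps$. The last bound is trivial if $\eps\ge1$. Hence
\begin{equation}\label{open}
W_1(\mu_{t_0},\delta_m)<3\Delta\eps\qquad\text{for some finite }t_0.
\end{equation}

Almost surely, $X^o_{t_0}$ is determined by finitely many rings, none of whose marks equals its acceptance threshold. So $\mu_{t_0}$ depends continuously on $q\in\Q_R$. The set of $q$ satisfying \eqref{open} is therefore open, and it is dense because it contains the flat functions. Fix any $q$ in this set.

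The quantity $W_1(\mu^n_t,\delta_m)=n^{-1}\sum_v|X^v_t-m|$ is nonincreasing in $t$. At $t=t_0$ it converges in probability to $W_1(\mu_{t_0},\delta_m)$. This proves (a).

On $G_n$, by Lemma~\ref{l:edge}, the edges whose gaps do not tend to zero are updated finitely often. In each component of the remaining edges, the sum of the opinions is eventually constant. So all opinions converge, and the limits of neighbors are either equal or at least $R$ apart.

By (a) and Markov's inequality, with high probability at least $(1-9\Delta\eps/R)n$ agents have limits within $R/3$ of $m$. Group these agents by their limits. No edge joins two different groups. By the proof of Lemma~\ref{l:dens}(i), with high probability the groups cannot be divided into two families of at least $pn$ agents each. Hence the largest group contains all but at most $3pn$ of these agents. Since $p=20\log\lambda/\lambda$, and $N$ depends only on $\X$ and $R$, this proves (b).
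\end{proof}

\end{document}
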